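\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\ep}{\epsilon}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\bf Step #1.}\ }

\title{Alexander-Conway limits of unbounded rank.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kricker showed that for a fixed Lie superalgebra of classical type the large weight limit of the knot invariant is, formally, a ratio of Alexander-Conway polynomials. We let the algebra grow with the weight. For $gl(m|m')$ and $osp(m|2m')$ we prove an asymptotic formula whose error is uniform in the algebra and in the tensor module. The Alexander-Conway factors are replaced by explicit determinants, built from a twisted Lawrence-Krammer matrix. Kricker's product survives while the superdimension is $o(|\hbar|^{-1/2})$, and in general no further.
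\end{abstract}

\section{Introduction.}

The Melvin-Morton-Rozansky theorem, proved in \cite{BNG}, finds the Alexander-Conway polynomial inside the quantum invariants of a knot by letting the highest weight grow as the coupling shrinks. Kricker extended it to Lie superalgebras.

Fix a knot $K$ with Conway polynomial $\nabla$, and put $\Delta(u)=\nabla(e^{u/2}-e^{-u/2})$. Write $J_{L,\lambda}(\hbar)$ for the scalar by which the zero-framed Kontsevich integral of $K$ acts on an $L$-module of highest weight $\lambda$, normalised to be $1$ on the unknot.

\begin{theorem}[\cite{Kr}]\label{kricker}
Let $L$ be a semi-simple Lie algebra, or a metrised Lie superalgebra of classical type with semi-simple body. The coefficient of $\hbar^n$ in $J_{L,\lambda}$ is a polynomial of degree at most $n$ in $\lambda$, and the terms of degree $n$ sum to
\begin{equation}\label{product}
\prod_{\alpha>0\ \mathrm{odd}}\Delta(\hbar\langle\lambda,\alpha\rangle)\Big/\prod_{\alpha>0\ \mathrm{even}}\Delta(\hbar\langle\lambda,\alpha\rangle).
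\end{equation}
\end{theorem}

More is now known for a fixed Lie algebra. The lower order terms are rational functions \cite{R,GK,G}, the leading term has a state sum proof \cite{Na}, and for $sl(2)$ the formal limit is a true limit \cite{GL1}. But most of these algebras come in infinite series, and the corrections to (\ref{product}) grow with the rank. Once the superdimension is comparable to $1/\hbar$, every order of the loop expansion contributes. In this paper we determine what then replaces (\ref{product}).

Put $N=m-m'$ for $gl(m|m')$, and $N=m-2m'-1$ for $osp(m|2m')$. The invariant of the tensor module indexed by a partition $\lambda$ depends on the algebra only through its series and $N$. We call it $J^{gl}_\lambda$ or $J^{osp}_\lambda$. If $\lambda$ has Frobenius coordinates $(\alpha_1,\dots,\alpha_d|\beta_1,\dots,\beta_d)$, set
\[
s=N\hbar,\qquad u_i=\hbar(\alpha_i+\tfrac12),\quad \ep_i=1,\qquad u_{d+i}=-\hbar(\beta_i+\tfrac12),\quad \ep_{d+i}=-1.
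\]
Definition \ref{functions} attaches to a braid presentation of $K$ four functions $S(u)$, $E(u)$, $D(u,v)$, $D^*(u,v)$, which also depend on $s$. The last three are explicit expressions in determinants, and are algebraic in $e^u,e^v,e^s$. Our results are as follows.

\begin{enumerate}
\item We prove a form of Theorem \ref{kricker} which is uniform in the rank.
\begin{theorem}\label{main}
The functions $S,E,D,D^*$ are holomorphic near $u=v=s=0$. There are constants $c,C>0$, depending only on $K$, such that for all $N$, all partitions $\lambda$ and all complex $\hbar\neq0$ with $|\hbar|(|\lambda|+|N|+1)\le c$,
\begin{align*}
J^{gl}_\lambda&=\exp\Big(\frac1\hbar\sum_i\ep_iS(u_i)\Big)\prod_{i,j}D(u_i,u_j)^{-\ep_i\ep_j/2}\cdot(1+\delta),\\
J^{osp}_\lambda&=J^{gl}_\lambda\ \prod_iE(u_i)^{\ep_i}\prod_{i,j}D^*(u_i,u_j)^{-\ep_i\ep_j/2}\cdot(1+\delta'),
\end{align*}
with $|\delta|,|\delta'|\le C|\hbar|$. Square roots are equal to $1$ at the origin.
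\end{theorem}
\item At $s=0$ the determinants become ratios of Alexander-Conway polynomials. The Alexander-Conway product therefore remains valid as long as $N^2\hbar\to0$, and this range is sharp (Corollary \ref{range}).
\item For each algebra of Theorem \ref{kricker}, the exceptional ones included, (\ref{product}) is a true limit when $\hbar\lambda$ is small (Proposition \ref{fixed}).
\end{enumerate}

The estimate in Theorem \ref{main} is restricted to tensor modules with $O(1/|\hbar|)$ boxes. We have not been able to settle the following.

\begin{question}
Is $J_\lambda$ free of zeros in the larger range $|\hbar|(\lambda_1+\lambda_1'+|N|)\le c$?
\end{question}

Several of our ingredients have a history. The equations defining $S$ come from Ng's knot contact homology \cite{Ng}, and Aganagic and Vafa predicted that they govern the exponential rate \cite{AV,AENV}. Their derivation by carrying a thin strand around a thick braid is due to Gaiotto, Kannagi and Sanjurjo \cite{GKS} and to Webster and Zaimi \cite{WZ}. Diogo and Ekholm extracted $\Delta$ from them \cite{DE}. We prove what we need about $S$, but the substance of Theorem \ref{main} is the determinant factors, which are the counterpart of (\ref{product}), together with the orthosymplectic case and the uniform error.

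Beyond the exponential rate there are computations in examples \cite{BJS}, results for torus knots \cite{GJKS,HS}, and a recursive scheme proposed in \cite{EN}. The relation between $D$ and $D^*$ is the one expected from orientifolds \cite{Ma}. Our use of MacMahon's theorem follows the Burau matrix proof of the $sl(2)$ case \cite{R}. That the Kontsevich integral has exponentially bounded coefficients is shown in \cite{GL2}; we need such a bound for its logarithm, written in connected diagrams.

Section 2 fixes notation, defines the four functions and recalls the tools. Section 3 proves convergence, treats the two series in turn, and then returns to small rank.

\section{Review of results.}

\subsection{Notation.}

We work over $\C$. Let $\mathcal A$ be the Hopf algebra of Chinese character diagrams (CCDs) modulo STU \cite{BN}. The components of a CCD are those left when the Wilson loop is removed. Connected CCDs span the primitives, and one of degree $n$ has at most $n+1$ legs. The Kontsevich integral $Z(K)$, zero-framed and normalised to be $1$ on the unknot, is the exponential of a series of connected CCDs of degree at least $2$.

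The \emph{norm} of a linear combination is the sum of the absolute values of its coefficients. The letter $C$ denotes constants which depend only on $K$ and may change from line to line. We put
\[
q=e^{\hbar/2},\quad z=q-q^{-1},\quad [k]=\frac{q^k-q^{-k}}z,\quad A=q^N=e^{s/2},\quad U=A^{-2}.
\]

Let $V$ be the defining module. A chord acts on $V\otimes V$ as the flip for $gl$, and as the flip minus the cup-cap $\mathbf e$ for $osp$. So a CCD acts on $V^{\otimes k}$ through a central element of the group algebra of the symmetric group, respectively of the Brauer algebra. Closed loops count $N$, respectively $N+1$. For $|\lambda|=k$ let $W_\lambda$ be the eigenvalue of this element on the Specht module of $\lambda$, where diagrams containing a cap act as zero. This is its eigenvalue on the (traceless) tensors of symmetry type $\lambda$, and $J_\lambda=\sum_n\hbar^nW_\lambda(Z_n(K))$. As $W_\lambda$ is polynomial in $N$, identities may be checked on $gl(N)$ and $so(N+1)$ for large $N$.

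We use the power sums
\begin{equation}\label{pj}
\begin{split}
p_j(\lambda)=\hbar^{-j}\sum_i\ep_iu_i^j&=\sum_i\big((\lambda_i-i+\tfrac12)^j-(\tfrac12-i)^j\big)\\
&=\sum_{\square\in\lambda}\big((c_\square+\tfrac12)^j-(c_\square-\tfrac12)^j\big),
\end{split}
\end{equation}
where $c_\square$ is the content of a box. Note that $|p_j|\le|\lambda|^j$. For a partition $\tau$ put $p_\tau=\prod p_{\tau_i}$ and
\[
\Sigma_\tau(\lambda)=(k)_{|\tau|}\,\chi_\lambda(\tau,1^{k-|\tau|})/\chi_\lambda(1),\qquad (k)_i=k(k-1)\cdots(k-i+1).
\]
By a theorem of Kerov and Olshanski (see \cite{IO}), the $p_j$ are algebraically independent, the $\Sigma_\tau$ are a basis of the algebra they generate, and $\Sigma_\tau=p_\tau$ plus terms of lower degree, where $\deg p_j=j$.

\subsection{The functions attached to a braid.}\label{braid}

Let $a=(a_{ij})$ be a $b\times b$ matrix of commuting indeterminates. Let $a_+$ be the unipotent upper triangular matrix which agrees with $a$ above the diagonal, and put
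\[
\mu_i=1-a_{ii},\qquad \hat a=a+(U-1)a_+.
\]
Over $\C(A)[a_{ij},\mu_i^{-1}]$ take the free modules with bases $\xi_i$ and $c_{ij}$ $(i<j)$. Set $c_{ii}=0$, and $c_{ji}=A^{-1}c_{ij}$ for $i<j$.

The braid generator $\sigma_k$ acts on the ring, and semilinearly on the modules, as follows. Write $l=k+1$, and let $i\mapsto i'$ be the transposition of $k$ and $l$. For $i,j\ne l$,
\begin{equation}\label{psi}
\begin{gathered}
\xi_i\mapsto\xi_{i'},\quad a_{ij}\mapsto a_{i'j'},\quad c_{ij}\mapsto c_{i'j'},\quad a_{ll}\mapsto a_{kk},\quad \xi_l\mapsto\xi_k-a_{kl}\xi_l,\\
a_{lj}\mapsto a_{kj'}-a_{kl}a_{lj'},\qquad a_{il}\mapsto a_{i'k}+a_{i'l}a_{lk}/\mu_l,\\
c_{lj}\mapsto c_{kj'}-a_{kl}c_{lj'}+\hat a_{j'l}c_{kl}/\mu_l.
\end{gathered}
\end{equation}
Substitution shows that the inverse is given, for $i,j\neq k$, by the same first three rules and
\begin{equation}\label{psiinv}
\begin{gathered}
a_{kk}\mapsto a_{ll},\quad \xi_k\mapsto\xi_l+a_{lk}\xi_k/\mu_k,\quad a_{kj}\mapsto a_{lj'}+a_{lk}a_{kj'}/\mu_k,\\
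a_{ik}\mapsto a_{i'l}-a_{i'k}a_{kl},\qquad c_{kj}\mapsto c_{lj'}+a_{lk}c_{kj'}/\mu_k-A\hat a_{j'k}c_{kl}.
\end{gathered}
\end{equation}
The action on $a$ and $\xi$ is that of \cite{Ng}, up to conventions. The $c_{ij}$ will represent diagrams with one cup, so the action on them is a twisted analogue of the Lawrence-Krammer representation as it appears in \cite{Zi}.

For a braid word $B$ let $\psi_B$ be the composite of these maps. Give each component of the closure of $B$ a variable, and let $x_i$ be the variable of the $i$th strand. Define square matrices $g$ and $\Lambda$, of sizes $b$ and $\binom b2$, by
\[
x_i\psi_B(\xi_i)=\sum_jg_{ij}\xi_j,\qquad x_ix_j\psi_B(c_{ij})=\sum_{k<l}\Lambda_{ij,kl}\,c_{kl}.
\]
By iteration, the system
\begin{equation}\label{fix}
a=A\,g\,\hat a
\end{equation}
has a unique solution $\mathbf a$ in power series in the $x_i$ without constant term. It is algebraic, since the Jacobian of the system is invertible at the origin. Put
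\begin{equation}\label{fB}
f_B=\frac{\det(1+g)\,\det(1-\wedge^2g)}{\det(1-\Lambda)}\bigg|_{a=\mathbf a}.
\end{equation}

Now present $K$ as the closure of a braid $B$ of writhe zero on $b$ strands, which is possible after stabilising. Let $B^{(2)}$ be obtained by doubling each strand. We shall see that $\mu=1-\mathbf a_{11}$ and $f_B$ are series in $y=x^b$, that $f_{B^{(2)}}$ is a series in the $b$th powers of its two variables, and that $\mu'(0)\ne0$. Define $Y(u)\in u\,\C(A)[[u]]$ by $\mu(Y(u))=e^u$. For the unknot this series is
\[
Y_0(u)=\frac{e^u-1}{Ae^u-A^{-1}}.
\]

\begin{defn}\label{functions}
\begin{gather*}
S(u)=\int_0^u\log\frac{Y_0}{Y},\qquad
D^*(u,v)=\frac{f_B(Y(u))\,f_B(Y(v))}{f_{B^{(2)}}(Y(u),Y(v))}\cdot\frac{1-Y_0(u)Y_0(v)}{1-Y(u)Y(v)},\\
E(u)=\frac{f_B(Y(u))}{1+Y_0(u)}\,D^*(u,u)^{1/2},\qquad D(u,v)=\frac{D^*(u,-s-v)}{D^*(u,-s)}.
\end{gather*}
\end{defn}

The last formula makes sense once $D^*$ is known to be a power series in $u,v,s$. This is part of Theorem \ref{main}.

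\subsection{Weight systems and surfaces.}

The shape of the answer follows from the description of classical weight systems by surfaces \cite{BN}. Put $\mathcal R=\C[[\hbar,s,\hbar p_1,\hbar^2p_2,\dots]]$.

\begin{prop}\label{shape}
There are power series $F_1,F_1^*$ in $u,s$, and symmetric power series $F_2,F_2^*$ in $u,v,s$, all vanishing at $u=0$, such that modulo $\hbar\mathcal R$
\begin{align*}
\log J^{gl}_\lambda&\equiv\frac1\hbar\sum_i\ep_iF_1(u_i)-\frac12\sum_{i,j}\ep_i\ep_jF_2(u_i,u_j),\\
\log (J^{osp}_\lambda/J^{gl}_\lambda)&\equiv\sum_i\ep_iF_1^*(u_i)-\frac12\sum_{i,j}\ep_i\ep_jF_2^*(u_i,u_j).
\end{align*}
Moreover $F_2(u,v)=F_2^*(u,-s-v)-F_2^*(u,-s)$.
\end{prop}

\begin{proof}
By the wheeling theorem \cite{BLT} and the Duflo isomorphism, for a reductive Lie algebra
\[
\log J_\lambda=\sum_\Gamma z_\Gamma\hbar^{\deg\Gamma}\big(w_\Gamma(\lambda+\rho)-w_\Gamma(\rho)\big).
\]
Here $\Gamma$ runs over connected Chinese characters (no Wilson loop), $w_\Gamma$ is the invariant polynomial which $\Gamma$ defines, and $z_\Gamma$ depends only on $K$.

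For $gl(N)$, $w_\Gamma(x)$ is a signed sum over the cyclic orderings at the vertices. Each term is a closed oriented surface, and contributes $\tr x^j$ for each face carrying $j$ legs. If the surface has Euler characteristic $\chi$, the numbers of faces and legs add up to $\deg\Gamma+\chi$. Let $\nu$ be the measure with an atom of mass $\hbar$ at each eigenvalue of $\hbar(\lambda+\rho)$, and let $\nu_0$ be its value at $\lambda=0$. Then
\[
\log J^{gl}_\lambda=\sum_{\chi=2,0,-2,\dots}\hbar^{-\chi}\big(\Phi_\chi(\nu)-\Phi_\chi(\nu_0)\big),
\]
where $\Phi_\chi$ is a series in the moments. Reversing all cyclic orderings shows that a $\Gamma$ with an odd number of legs contributes zero. So $\Phi_2$ is invariant under reflection of the line.

Modulo $\hbar^2$, the moments of $\nu_0$ are those of Lebesgue measure on $[-s/2,s/2]$. Also $\nu-\nu_0=\hbar\sum\ep_i\delta_{t_i}$, where $t_i=s/2+u_i$. Let $G_1(t)$ and $G_2(t,t')$ be the first two derivatives of $\Phi_2$ at that Lebesgue measure, in the directions $\delta_t,\delta_{t'}$. Taylor's formula gives
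\[
\log J^{gl}_\lambda\equiv\hbar^{-1}\sum\ep_iG_1(t_i)+\tfrac12\sum\ep_i\ep_jG_2(t_i,t_j).
\]

For $so(N+1)$ each vertex tensor is half that of $gl$, and each internal edge carries $1+\iota$, where $\iota(x)=-x^T$. The involution $\iota$ preserves the vertex tensor and fixes the labels on the legs. If $\Gamma$ has $\upsilon$ trivalent vertices, the $2^{\upsilon-1}$ ways of placing $\iota$ on the edges of a cut therefore give half of the $gl$ polynomial. All other placements give non-orientable surfaces, with $\chi\le1$. The measure at $\lambda=0$ is now $\nu_0+\hbar\delta_0$, and $\lambda$ adds $\hbar\sum\ep_i(\delta_{t_i}+\delta_{-t_i})$ to it. Modulo $\hbar$, the extra atom and the surfaces with $\chi=1$ contribute a term $\sum\ep_iF_1^*(u_i)$. By reflection invariance the only other new term is $\frac12\sum\ep_i\ep_jG_2(t_i,-t_j)$.

Since $\sum\ep_i=0$, we may normalise all the series to vanish at $u=0$ and at $v=0$. The last identity holds because $-(s/2+v)=s/2+(-s-v)$.
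\end{proof}

\subsection{Skein categories.}

Let $\cH$ and $\cK$ be the HOMFLY and Kauffman skein categories over $\C(A)((\hbar))$, completed under sums and summands. We write $V$ for a single strand. A positive curl equals $A$, and the crossing $\sigma$ satisfies $\sigma-\sigma^{-1}=z$ in $\cH$ and $\sigma-\sigma^{-1}=z(1-\mathbf e)$ in $\cK$. We use the following standard facts \cite{Bl,BB,We}.

Both categories are semi-simple. The endomorphisms of $V^{\otimes k}$ form the Hecke algebra, respectively the Birman-Murakami-Wenzl (BMW) algebra, and the first is the quotient of the second by the cup-caps. Each partition gives a simple object $V_\lambda$, with twist $A^{|\lambda|}q^{2\sum c_\square}$. Write $P_k=V_{(k)}$. The multiplicities of $V_\lambda$ in the objects $P_{k_1}\otimes\dots\otimes P_{k_b}$ have the classical generating functions
\begin{equation}\label{mult}
\mathsf s_\lambda(y_1,\dots,y_b)\ \text{ in }\cH,\qquad \mathsf s_\lambda(y_1,\dots,y_b)\prod_{i<j}(1-y_iy_j)^{-1}\ \text{ in }\cK,
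\end{equation}
where $\mathsf s_\lambda$ is the Schur polynomial.

The zero-framed knot $K$ coloured by $V_\lambda$ evaluates to $H_\lambda=d_\lambda J_\lambda$ \cite{LM}, where $d_\lambda$ is the quantum dimension. We compare the two sides through $\C(A)\subset\C((s))$. If $\lambda$ has at most $b$ rows and $\tilde\lambda_i=\lambda_i-i+(N+1)/2$, Weyl's formula gives
\begin{equation}\label{dims}
\begin{gathered}
d^{gl}_\lambda\propto\prod_{i<j}[\tilde\lambda_i-\tilde\lambda_j]\prod_i\frac{[N+\lambda_i-i]!}{[b+\lambda_i-i]!},\\
\omega_\lambda:=\frac{d^{osp}_\lambda}{d^{gl}_\lambda}\propto\frac{\prod_{i<j}[\tilde\lambda_i+\tilde\lambda_j]\prod_i[\tilde\lambda_i]}{\prod_{i,j}[N+1+\lambda_i-i-j]}.
\end{gathered}
\end{equation}
Indices run from $1$ to $b$, and both quantities equal $1$ at $\lambda=0$. Thus $\omega_\lambda$ is a power series over $\C(A)$ in $\hbar$ and the $v_i=\hbar\lambda_i$, symmetric in the $v_i-i\hbar$, and
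\begin{equation}\label{omega0}
\omega|_{\hbar=0}=\prod_i(1+Y_0(v_i))\prod_{i<j}(1-Y_0(v_i)Y_0(v_j)).
\end{equation}
To check this, use
\[
1+Y_0(v)=\frac{(1+A^{-1})(e^v-A^{-1})}{e^v-U},\qquad 1-Y_0(u)Y_0(v)=\frac{(1-U)(e^{u+v}-U)}{(e^u-U)(e^v-U)}.
\]

\section{Alexander-Conway limits.}

Two things must be done. We first show that Proposition \ref{shape} is an estimate, and not merely a formal identity. We then identify its four series.

\subsection{Convergence.}

\begin{lemma}\label{logZ}
The degree $n$ part of $\log Z(K)$ is a combination of connected CCDs of norm at most $C^n$.
\end{lemma}

\begin{proof}\leavevmode
\step1 Let $\pr$ be the projection of $\mathcal A$ onto its primitives which kills $1$ and all products of two elements of positive degree. It sends a group-like element to its logarithm. We claim that if $\Gamma$ has degree $n$ and $j$ components, then $\pr\Gamma$ is a combination of connected CCDs of norm at most $(2n)^{2j}/j!$.

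This is clear for $j=1$. Otherwise break the Wilson loop, and choose a component with at most $2n/j$ legs. Slide its legs to the left of all the others. This takes at most $(2n)^2/j$ transpositions, and by STU each costs one CCD with $j-1$ components. The final diagram is a product, so $\pr$ kills it. The claim follows by induction.

\step2 Put $K$ in Morse position. Modulo the 1-T relation, which does not affect primitives of degree at least $2$, $Z(K)$ is Kontsevich's iterated integral $I(K)$ divided by a power of the integral of a fixed unknotted curve. These integrals are group-like \cite{BN}, so it suffices to treat $I(K)$.

Cut $K$ into horizontal slices, each with at most one critical point, lying on its boundary. On a slice the integral is the ordered exponential of a 1-form with values in horizontal chords. This form is integrable unless two strands of the slice meet at the critical point. In that case let $t\in(0,1]$ be the rescaled distance from the critical level, and let $\Omega$ be the signed chord joining the two strands. The form is $\kappa\Omega\,dt/t+\eta$, where $\kappa$ is constant and $\eta=O(t^{-1/2})dt$. Make the gauge transformation $t^{\kappa\Omega}$. It leaves a power series in $\Omega$ next to the critical point, which equals $1$ by the 1-T relation, and it replaces the form by
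\begin{equation}\label{gauge}
\sum_{i\ge0}\frac{(-\kappa\log t)^i}{i!}\operatorname{ad}_\Omega^i\eta .
\end{equation}

A chord of $\eta$ either commutes with $\Omega$ or has exactly one leg off the two strands. Let $\Gamma$ be any connected diagram with exactly one such leg. Write $\mathbf j$ for a leg summed, with orientation signs, over the two strands. Up to isolated chords, which are central, $2\Omega$ is the chord $\mathbf j\mathbf j$. Hence $2[\Omega,\Gamma]=\mathbf j[\mathbf j,\Gamma]+[\mathbf j,\Gamma]\mathbf j$. A leg summed over all the strands commutes with $\Gamma$. So by STU, $[\mathbf j,\Gamma]$ is up to sign the diagram in which the new edge ends on the exceptional leg of $\Gamma$. It follows that $[\Omega,\Gamma]$ is a combination of norm $2$ of connected diagrams, each again with one exceptional leg.

Since $\int_0^1|\log t|^it^{-1/2}dt=2^{i+1}i!$, the degree $n$ part of (\ref{gauge}) is a combination of connected diagrams whose norm has integral at most $C^n$. Now expand the ordered exponentials. The part of $I(K)$ with degree $n$ and $j$ components has norm at most $C^n/j!$. By Step 1, $\pr I(K)$ has norm in degree $n$ at most
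\[
C^n\sum_j(2n)^{2j}/j!^2\le C^ne^{4n}.\qedhere
\]
\end{proof}

Put $R=|\lambda|+|N|+1$. For either series let $Q_n$ be the coefficient of $\hbar^n$ in $\log J_\lambda$. By Proposition \ref{shape} it is a polynomial of degree at most $n+1$ in $N,p_1,p_2,\dots$, where $\deg N=1$. Let $Q_n'$ be the sum of its terms of degrees $n+1$ and $n$.

\begin{prop}\label{estimate}
The polynomial $Q_n'$ has norm at most $C^n$, and $|Q_n-Q_n'|\le C^nR^{n-1}$.
\end{prop}

\begin{proof}
Let a connected CCD with degree $n$ and $\ell$ legs act on $V^{\otimes k}$. Resolving its vertices and edges gives at most $C^n$ terms. Each consists of a matching of the $2\ell$ ends of the doubled legs, together with closed loops. The thickened graph has at most $n-\ell+2$ boundary components, and one at least carries a leg. So there are at most $n+1-\ell$ closed loops.

Attach the legs in order, each to one of the $k$ strands. Attaching a leg joins the current end of that strand to a specified end of the leg. This closes a loop for at most one of the $k$ choices. So if $N\ge0$ and each loop is given weight $N+1$, the resulting diagrams have total weight at most $C^n(k+N+1)^{n+1}$.

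Collect the attachments which differ by a renumbering of the strands. If they use $i$ strands, there are $(k)_i$ of them. Apart from the loop factor, they contribute to $W_\lambda$ either zero or some $\Sigma_\tau$ with $|\tau|=i$. With Lemma \ref{logZ} this gives $Q_n=\sum\gamma_{f\tau}N^f\Sigma_\tau$, where
\begin{equation}\label{major}
\sum|\gamma_{f\tau}|N^f(k)_{|\tau|}\le C^n(k+N+1)^{n+1}\qquad(N\ge0,\ k=0,1,2,\dots).
\end{equation}
As $|\Sigma_\tau|\le(k)_{|\tau|}$, we obtain $|Q_n|\le C^nR^{n+1}$. Taking $k=N=2n+2$ in (\ref{major}) shows that the terms with $f+|\tau|=n+1-j$ have norm at most $C^n(n+1)^j$.

Next write $p_\tau=\Sigma_\tau+\sum_{|\tau'|<|\tau|}m_{\tau'}\Sigma_{\tau'}$. By (\ref{pj}), $p_\tau$ is the eigenvalue of a product of power sums of Jucys-Murphy elements, combined with non-negative coefficients. Expanding into transpositions, and collecting terms by the relative order of their indices, shows that $m_{\tau'}\ge0$. Evaluating at the one-row partition $(2|\tau|)$ then shows that the terms with $|\tau'|=|\tau|-j$ have norm at most $C^{|\tau|}|\tau|^j$. These two bounds, for $j\le1$, bound the norm of $Q_n'$.

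Suppose $n+1\le R$. The terms of $Q_n$ with $j\ge2$ total at most $C^nR^{n-1}$. In the others we may replace $\Sigma_\tau$ by $p_\tau-\sum_{|\tau'|=|\tau|-1}m_{\tau'}p_{\tau'}$, with error at most $C^nR^{|\tau|-2}$. This proves the estimate. If instead $n+1>R$, then both $|Q_n|$ and $|Q_n'|$ are at most $C^nR^{n+1}\le C^n(n+1)^2R^{n-1}$.
\end{proof}

The series $\sum\hbar^nQ_n'$ consists exactly of the terms displayed in Proposition \ref{shape}. Summing over $n$ gives:

\begin{corollary}\label{conv}
The series $F_1,F_1^*,F_2,F_2^*$ converge near the origin. For some $c>0$, the congruences of Proposition \ref{shape} hold with error at most $C|\hbar|$ whenever $|\hbar|R\le c$.
\end{corollary}

\subsection{Thick strands.}

Here we work in $\cH$ and $\cK$ together. Put
\[
M=\bigoplus_{k_1,\dots,k_b\ge0}P_{k_1}\otimes\dots\otimes P_{k_b}.
\]
The local ring $\cO=\C(A)[[\hbar,\hbar k_1,\dots,\hbar k_b]]$ acts diagonally on $M$, and we set $\mu_i=q^{2k_i}$. Let $\xi:V\otimes P_k\to P_{k+1}$ be the projection, and let $\pd:P_k\to V\otimes P_{k-1}$ be $1-q^{2k}$ times the inclusion. The \emph{legs} $\xi_i:V\otimes M\to M$ and $\pd_i:M\to V\otimes M$ apply these maps to the $i$th thick strand, with the thin strand passing over the earlier thick ones. Omitting identity factors, we have
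\begin{equation}\label{exch}
\begin{gathered}
\xi_i\xi_j=q^{-\delta_{ij}}\xi_j\xi_i\sigma,\qquad \pd_i\pd_j=q^{-\delta_{ij}}\sigma\pd_j\pd_i\qquad(i\ge j),\\
\pd_j\xi_i=(1\otimes\xi_i)\sigma^{\pm1}(1\otimes\pd_j)\qquad(\pm(i-j)>0),\\
\pd_i\xi_i=1-q^2+(1\otimes\xi_i)(q\sigma+\gamma\mathbf e)(1\otimes\pd_i).
\end{gathered}
\end{equation}
For $i\ne j$ these are isotopies. The last is the recursion $[k+1]P_{k+1}=P_k(q^{-k}+[k]\sigma)P_k$ for the symmetrisers. This recursion is exact in $\cH$, where $\gamma=0$, and holds in $\cK$ up to a multiple of $P_k\mathbf eP_k$.

Let $\ptr$ denote closure of the thin strand on the left. Put
\[
a_{ij}=\xi_i\pd_j,\qquad \check a_{ij}=\ptr(\pd_j\xi_i).
\]
Then $a_{ii}=1-\mu_i$, and $\check a_{ij}=A\hat a_{ij}$ for $i\ne j$. With $k=k_i$,
\[
\check a_{ii}=(1-q^{2k+2})\,d_{(k+1)}/d_{(k)}=(1-q^2)d_{(1)}+(qA+\gamma)(1-\mu_i).
\]
By (\ref{dims}) this is a unit of $\cO$. It is congruent to $A(U-\mu_i)=A\hat a_{ii}$ modulo $\hbar$, and equals $(1-q^2)d_{(1)}$ at $k=0$. Solving for $\gamma$ shows that $\gamma\in\hbar\cO$.

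In $\cK$ the legs may be bent, giving $\bar\pd_i=(1\otimes\xi_i)(\cup\otimes1)$ and $\bar\xi_i=(\cap\otimes1)(1\otimes\pd_i)$. Then $\bar\xi_j\bar\pd_i=\check a_{ij}$. We put $c_{ij}=\xi_i\bar\pd_j$ and $c^*_{ij}=\bar\xi_i\pd_j$. These respectively raise and lower $\sum k_i$ by two. We have $c_{ii}=0$, and $c_{ji}=A^{-1}c_{ij}$ for $i<j$.

A \emph{web} is an operator on $M$ formed from $2p$ legs at distinct heights, whose free ends are joined, to the left of the thick strands, by a tangle with $p$ arcs and no closed component. The $\cO$-span $\cW$ of the webs is an algebra. From now on $\equiv$ denotes congruence modulo $\hbar\cW$.

\begin{lemma}\label{webs}
A web is congruent to the product, in any order, of its arcs taken separately. The algebra $\cW/\hbar\cW$ is commutative. Over $\cO$, $\cW$ is spanned by the ordered monomials in the $c_{ij}$, $a_{ij}$, $c^*_{ij}$, with the $c_{ij}$ on the left and the $c^*_{ij}$ on the right. In $\cH$ only the $a_{ij}$ occur.
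\end{lemma}

\begin{proof}
Let $\cW_p$ be spanned by the webs with at most $p$ arcs. Smoothing a crossing between different arcs, or joining two different arcs, creates no closed component. So modulo $\hbar\cW_p$ we may change a crossing between different arcs. By (\ref{exch}) we may likewise exchange adjacent legs of different arcs, inserting a crossing. These moves bring both legs of any chosen arc to the top and lift that arc off the others. Elements of $\cO$ commute with legs modulo $\hbar$. This proves the first two statements.

A single arc is a $\mathbb Z[A^{\pm1},z]$-multiple of one of $a_{ij},\check a_{ij},c_{ij},c^*_{ij}$. So the ordered monomials of length at most $p$ span $\cW_p$ modulo $\hbar\cW_p$. By induction on crossings, $z^j$ times a tangle with $j$ closed components is a $\mathbb Z[A^{\pm1},z]$-combination of fixed descending tangles without closed components. Hence $\cW_p$ is finitely generated over $\cO$, and Nakayama's lemma applies.
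\end{proof}

Let $T_B$ be the action of the braid $B$ on $M$.

\begin{lemma}\label{action}
Conjugation by $T_B$ preserves $\cW$ and the ideal generated by $\hbar$ and the $c^*_{ij}$. Modulo this ideal it acts on the $a_{ij}$ and $c_{ij}$ as $\psi_B$. In $\cH$, $T_B\xi_iT_B^{-1}=\sum_jw_{ij}\xi_j$, where the $w_{ij}\in\cW$ are congruent to the coefficients of $\psi_B(\xi_i)$.
\end{lemma}

\begin{proof}
Let $X_i$ be the operator on $V\otimes M$ in which the thin strand circles the $i$th thick strand positively, passing over the earlier ones. By isotopy, conjugation by $\sigma_k$ fixes the legs with $i\ne k,l$, where $l=k+1$, and sends
\[
\xi_k\mapsto\xi_l,\quad\pd_k\mapsto\pd_l,\quad\xi_l\mapsto\xi_kX_l,\quad\pd_l\mapsto X_l^{-1}\pd_k.
\]
Its inverse sends $\xi_k\mapsto\xi_lX_k^{-1}$ and $\pd_k\mapsto X_k\pd_l$.

The summands of $V\otimes P_j$ are $P_{j+1}$, $V_{(j,1)}$ and, in $\cK$, $P_{j-1}$. From the twists, $q^2X$ acts on them by $q^{2j+2}$, $1$ and $Uq^{4-2j}$. The projection onto $P_{j-1}$ is $\bar\pd_i\check a_{ii}^{-1}\bar\xi_i$. Therefore
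\begin{equation}\label{X}
q^2X_i=1-\pd_i\xi_i+\bar\pd_i\zeta\bar\xi_i,\qquad q^{-2}X_i^{-1}=1+\pd_i\mu_i^{-1}\xi_i-\bar\pd_i\zeta'\bar\xi_i,
\end{equation}
where $\zeta,\zeta'\in\cO$ are congruent to $(A\mu_i)^{-1}$ and $A$. The barred terms are absent in $\cH$.

Substituting (\ref{X}) gives (\ref{psi}) and (\ref{psiinv}). For instance, if $j\ne l$, then $c_{lj}$ goes to
\[
\xi_kX_l\bar\pd_{j'}\equiv c_{kj'}-a_{kl}c_{lj'}+(A\mu_l)^{-1}c_{kl}\check a_{j'l}.
\]
In the image of $a_{ij}$, each barred term contains a $c^*$. So does each monomial in the image of $c^*_{ij}$, because it lowers $\sum k_i$.
\end{proof}

Put $G=x_1^{k_1}\cdots x_b^{k_b}\,T_B$, and let $\Tr$ be the sum of the closures of the diagonal blocks of an operator. Each power of $x$ in $\Tr(Gw)$ involves only finitely many blocks.

\subsection{The series $gl(m|m')$.}

In $\cH$ write $\langle w\rangle=\Tr(Gw)/\Tr G$.

\begin{lemma}\label{SD}
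Let $B$ be any braid, and let $w\in\cW$ be congruent to $\varphi(a)$, where $\varphi\in\C(A)[[a_{11},\dots,a_{bb}]][a_{ij}]$. Then $\langle w\rangle\in\C(A)[[x,\hbar]]$, and its value at $\hbar=0$ is $\varphi(\mathbf a)$.
\end{lemma}

\begin{proof}
Carry the leg $\xi_i$ once around the closed braid:
\[
\Tr(G\xi_i\pd_jw)=x_i\Tr\big(G\ptr(\pd_j\,w\,T_B\xi_iT_B^{-1})\big).
\]
By Lemmas \ref{webs} and \ref{action}, this reads $\langle a_{ij}w\rangle=x_i\langle w'\rangle$, with $w'\in\cW$ and $x_iw'\equiv A(g\hat a)_{ij}w$. Lemma \ref{webs} also gives $\cW=\C(A)[[\hbar]]+\sum a_{ij}\cW$. By induction on the degree in $x$, $\langle w\rangle$ has no pole at $\hbar=0$.

Its value there is thus a linear functional of $\varphi$, which sends $1$ to $1$ and kills the multiples of the entries of $a-Ag\hat a$. By the same induction there is only one such functional. Evaluation at $\mathbf a$ is one.
\end{proof}

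The next lemma passes from generating functions to a single large weight. Put $\tilde Y=Y_0\exp(-\pd_uF_1)$.

\begin{lemma}\label{convert}
Let $\lambda$ range over the partitions with at most $r$ rows. Suppose that $\phi\in\C((s))[[v_1,\dots,v_r,\hbar]]$ and $h\in\C(A)[[y_1,\dots,y_r,\hbar]]$ satisfy
\[
\sum_\lambda\phi(\hbar\lambda,\hbar)H^{gl}_\lambda\,\mathsf s_\lambda(y)=h(y,\hbar)\sum_\lambda H^{gl}_\lambda\,\mathsf s_\lambda(y).
\]
Then $\phi(v,0)=h(\tilde Y(v_1),\dots,\tilde Y(v_r),0)$.
\end{lemma}

\begin{proof}
Formula (\ref{dims}) with $b=r$, and the second expression in (\ref{pj}), extend $H^{gl}_\lambda$ to all $\lambda\in\mathbb Z^r$. The extension is antisymmetric in the $\lambda_i+r-i$, and vanishes if one of them is negative. Write $h=\sum_jh_jy^j$, multiply the hypothesis by the Vandermonde determinant, and compare coefficients:
\[
\phi(\hbar\lambda,\hbar)=\sum_jh_j\,H^{gl}_{\lambda-j}/H^{gl}_\lambda .
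\]
Multiply both sides by $\Pi=\prod_{i<i'}z[\tilde\lambda_i-\tilde\lambda_{i'}]$. By (\ref{dims}) and Proposition \ref{shape}, $\Pi H^{gl}_{\lambda-j}/H^{gl}_\lambda$ is a power series in $v=\hbar\lambda$ and $\hbar$, of order at least $|j|$. At $\hbar=0$ it equals $\Pi\prod_i\tilde Y(v_i)^{j_i}$. So both sides are power series in $v$ and $\hbar$. They agree for every partition, and hence identically. Put $\hbar=0$ and cancel $\Pi$.
\end{proof}

For our braid of writhe zero, $\Tr G=\sum H^{gl}_{(k)}y^k$ and $\Tr(G\mu_1)=\sum e^{k\hbar}H^{gl}_{(k)}y^k$. The two lemmas show that $\mu$ is a series in $y$ and that $\mu(\tilde Y(u))=e^u$. In particular $\mu'(0)\ne0$, and we have shown:

\begin{prop}\label{rate}
$\tilde Y=Y$ and $F_1=S$.
\end{prop}

\subsection{The series $osp(m|2m')$.}

We now compare $\Tr_\cK G$ with $\Tr_\cH G$, for an arbitrary braid $B$ on $b$ strands. This will yield all three remaining series, including $F_2$.

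\step1 \emph{Separating the cups.} In $\cK$ let $M^0\subset M$ be the sum of those summands $V_\lambda\subset P_{k_1}\otimes\dots\otimes P_{k_b}$ for which $|\lambda|=\sum k_i$. It is killed by the $c^*_{ij}$, and is preserved by $\cO$, the $a_{ij}$ and $G$. We claim that the ordered monomials $c^\alpha$ in the $c_{ij}$, $i<j$, define an isomorphism
\begin{equation}\label{pbw}
\textstyle\bigoplus_\alpha M^0\longrightarrow M.
\end{equation}

Suppose $|\lambda|<\sum k_i$. A morphism from $V_\lambda$ to $P_{k_1}\otimes\dots\otimes P_{k_b}$ is a combination of descending tangles followed by the symmetrisers. Each tangle has a cup, which we may take to lie over everything else. Since the symmetrisers absorb crossings, the ends of this cup can be moved to the left of their bundles. The term then factors through some $c_{ij}$. By induction on $\sum k_i$ we get $M=\cW M^0$, so (\ref{pbw}) is onto by Lemma \ref{webs}. By (\ref{mult}) the two sides have the same multiplicities for each $(k_1,\dots,k_b)$. This proves the claim.

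By Lemmas \ref{webs} and \ref{action}, on $M^0$ we have
\[
Gc^\alpha=\sum_\beta c^\beta C_{\alpha\beta}\,G.
\]
Here $C_{\alpha\beta}$ is a monomial of degree $2|\alpha|$ in $x$ times a polynomial in the $a_{ij}$ over $\cO$. Modulo $\hbar$ it is the corresponding entry of a symmetric power of $\Lambda$.

The BMW algebra acts on the multiplicity spaces of $M^0$ through its Hecke quotient. So these spaces, with the operators $\cO$, $a_{ij}$ and $G$, are the multiplicity spaces of $M$ in $\cH$. Only the quantum dimensions differ. Let $\omega$ be the operator on $M$ in $\cH$ which acts on each summand $V_\lambda$ by $\omega_\lambda$. Then
\begin{equation}\label{layers}
\frac{\Tr_\cK G}{\Tr_\cH G}=\sum_\alpha\langle C_{\alpha\alpha}\,\omega\rangle .
\end{equation}

\step2 \emph{The operator $\omega$.} We work in $\cH$. The double braiding of $V$ with $M$ is $X=X_1\cdots X_b$. By (\ref{X}),
\[
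1-q^{2b}X=\sum_{i,j}\pd_i(a_+^{-1})_{ij}\xi_j.
\]
Put $\Theta=a_+^{-1}a$, so that $a_+^{-1}\hat a=\Theta+U-1$. For $j\ge1$, Lemma \ref{webs} gives
\begin{equation}\label{cas}
\Omega_j:=\ptr\big((1-q^{2b}X)^j\big)\equiv A\tr\big(\Theta^j+(U-1)\Theta^{j-1}\big).
\end{equation}

On the other hand, a summand $V_\lambda$ of $M$ has at most $b$ rows. On the summand of $V\otimes V_\lambda$ obtained by adding a box in row $i$, $1-q^{2b}X$ acts by $\theta_i=1-q^{2(\lambda_i-i+1+b)}$. This vanishes for $i=b+1$. By (\ref{dims}), $\Omega_j$ therefore acts on $V_\lambda$ by
\[
Aq^{-b}\sum_{i=1}^b\theta_i^{j-1}(\theta_i+Uq^{2b}-1)\prod_{l\ne i,\ l\le b}\frac{q(1-\theta_i)-q^{-1}(1-\theta_l)}{\theta_l-\theta_i}.
\]
This is a symmetric polynomial of degree at most $j$ in $\theta_1,\dots,\theta_b$. At $q=1$ it equals $A\sum_i(\theta_i^j+(U-1)\theta_i^{j-1})$.

Give $\Omega_j$ degree $j$. The monomials of degree at most $n$ in $\Omega_1,\dots,\Omega_b$ form a basis over $\C(A)[[\hbar]]$ of the symmetric polynomials of degree at most $n$, since they do so modulo $\hbar$. Comparing with (\ref{cas}), every symmetric polynomial in the $\theta_i$ acts as an element of $\cW$, congruent to the same polynomial in the eigenvalues of $\Theta$.

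Now $\omega$ is a symmetric power series in the $\theta_i$, with coefficients in $\C(A)[[\hbar]]$. On each block of $M$ it converges $\hbar$-adically, since there $\theta_i\in\hbar\C[[\hbar]]$. We may therefore apply Lemma \ref{SD} term by term. In (\ref{omega0}) we have $Y_0(v_i)=A^{-1}\theta_i/(\theta_i+U-1)$. At $a=\mathbf a$, equation (\ref{fix}) gives
\[
g=A^{-1}a\hat a^{-1}=a_+\cdot A^{-1}\Theta(\Theta+U-1)^{-1}\cdot a_+^{-1}.
\]
So the $Y_0(v_i)$ are replaced by the eigenvalues of $g$. Hence for $w\equiv\varphi(a)$ the series $\langle w\omega\rangle$ has no pole at $\hbar=0$, and its value there is
\[
\varphi(\mathbf a)\det(1+g)\det(1-\wedge^2g).
\]

Insert this in (\ref{layers}). By MacMahon's theorem, the traces of the symmetric powers of $\Lambda$ sum to $1/\det(1-\Lambda)$. We have proved:

\begin{theorem}\label{ratio}
For every braid $B$, the quotient $\Tr_\cK G/\Tr_\cH G$ lies in $\C(A)[[x,\hbar]]$, and its value at $\hbar=0$ is $f_B$.
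\end{theorem}

As a check, take $B=\sigma_1^3$ and $y=x^2$. Modulo $y^2$ one finds $\tr g=3(A-A^{-1})y$, $\det g=-y$ and $\Lambda=A^{-3}y$. The coefficient of $y$ in $f_B$ is thus $3A-3A^{-1}+A^{-3}$. This is the difference, at $z=0$, of the Kauffman and HOMFLY evaluations of the trefoil diagram.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{ratio} to $B$ with $r=1$, and to $B^{(2)}$ with $r=2$. By (\ref{mult}),
\[
\Tr_\cH G=\sum_\lambda H^{gl}_\lambda\,\mathsf s_\lambda(y),\qquad \Tr_\cK G=\prod_{i<j}(1-y_iy_j)^{-1}\sum_\lambda H^{osp}_\lambda\,\mathsf s_\lambda(y).
\]
In particular $f_B$ and $f_{B^{(2)}}$ are series in the $y_i$. Use Lemma \ref{convert} with $\phi=\omega_\lambda J^{osp}_\lambda/J^{gl}_\lambda$. By (\ref{omega0}) and Propositions \ref{shape} and \ref{rate}, the case $r=1$ reads
\[
(1+Y_0(u))\exp\big(F_1^*(u)-\tfrac12F_2^*(u,u)\big)=f_B(Y(u)).
\]
Dividing the case $r=2$ by this identity at $u$ and at $v$ gives
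\[
(1-Y_0(u)Y_0(v))\,e^{-F_2^*(u,v)}=(1-Y(u)Y(v))\,\frac{f_{B^{(2)}}(Y(u),Y(v))}{f_B(Y(u))f_B(Y(v))}.
\]
Thus $\exp F_2^*=D^*$ and $\exp F_1^*=E$. The last identity of Proposition \ref{shape} gives $\exp F_2=D$, and we know that $F_1=S$. Corollary \ref{conv} completes the proof.
\end{proof}

\subsection{Small rank.}

Fix $N$, and compare Theorem \ref{main} with Theorem \ref{kricker} for $sl(N)$ and $so(N+1)$, using weights with one or two rows. At $s=0$ this gives
\begin{gather*}
S=0,\qquad \pd_sS=-\log\Delta(u),\qquad E=\frac{\Delta(2u)^{1/2}}{\Delta(u)},\\
D=\frac{\Delta(u-v)}{\Delta(u)\Delta(v)},\qquad D^*=\frac{\Delta(u+v)}{\Delta(u)\Delta(v)}.
\end{gather*}

\begin{corollary}\label{range}
Uniformly in the range of Theorem \ref{main}, up to factors $\exp O(|\hbar|(1+N^2))$,
\begin{align*}
J^{gl}_\lambda&=\prod_i\Delta(u_i)^{-N\ep_i}\prod_{i<j}\Delta(u_i-u_j)^{-\ep_i\ep_j},\\
J^{osp}_\lambda/J^{gl}_\lambda&=\prod_i\Delta(u_i)^{-\ep_i}\Delta(2u_i)^{(\ep_i-1)/2}\prod_{i<j}\Delta(u_i+u_j)^{-\ep_i\ep_j}.
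\end{align*}
So these products are asymptotically exact if $\hbar\to0$ and $N^2\hbar\to0$. For the trefoil, the second condition cannot be weakened to boundedness of $N^2\hbar$.
\end{corollary}

\begin{proof}
Expand Theorem \ref{main} in $s$, using $\sum\ep_i=0$ and $\sum|u_i|\le c$. For the last statement let $\lambda=(k)$, with $k\hbar\to u$ and $N^2\hbar\to1$. The ratio of the two sides of the first formula tends to $\exp(\frac12\pd_s^2S(u)|_{s=0})$.

Taking $\lambda=(1)$ in Theorem \ref{main} shows that $\exp\pd_uS(0)$ is the HOMFLY polynomial at $z=0$. For the right-handed trefoil this is $2U-U^2=1-s^2+O(s^3)$. The limit is therefore $\exp(-u+O(u^2))$, which differs from $1$ for small $u\ne0$.
\end{proof}

The exceptional algebras have no rank to vary, but Lemma \ref{logZ} still applies to them.

\begin{prop}\label{fixed}
Let $L$ be as in Theorem \ref{kricker}. There are $c,C>0$, depending on $K$ and $L$, such that $J_{L,\lambda}(\hbar)$ differs from (\ref{product}) by at most $C|\hbar|$, for every finite dimensional irreducible module with $|\hbar|(1+\|\lambda\|)\le c$.
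\end{prop}

\begin{proof}
Put $R=1+\|\lambda\|$. By Lemma \ref{logZ}, the coefficient $Q_n$ of $\hbar^n$ in $\log J_{L,\lambda}$ is the eigenvalue of a combination of norm at most $C^n$ of words of length at most $n+1$ in a basis of $L$. Sorting a word takes at most $n^2$ transpositions, each of which produces shorter words. So the part of $Q_n$ of degree $n+1-j$ in $\lambda$ has norm at most $C^nn^{2j}$. By Theorem \ref{kricker} the part with $j=0$ vanishes, and the parts $Q_n'$ with $j=1$ give the logarithm of (\ref{product}). Thus $|Q_n-Q_n'|\le C^nR^{n-1}$ when $n^2\le R$.

The module is a quotient of $U(L)\otimes_{U(L_{\bar0})}V^0$, where $V^0$ is the irreducible module of highest weight $\lambda$ over the body $L_{\bar0}$. With an inner product invariant under the compact form, each element of $L_{\bar0}$ has operator norm $O(R)$ on $V^0$. Use the ordered monomials in odd generators as a basis of $U(L)$ over $U(L_{\bar0})$, scaling those of length $i$ by $R^{-i/2}$. Filtering $U(L)$ with odd generators in degree $1$ and even ones in degree $2$ shows that each element of $L$ has norm $O(R)$ on the induced module. Hence $|Q_n|\le C^nR^{n+1}$, which gives the same bound on $Q_n-Q_n'$ when $n^2>R$. Now sum over $n$.
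\end{proof}

\end{document}
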